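\documentclass[aip,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Two-dimensional optical chimera states with arbitrary dynamics in an array of coupled Kerr resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the two-dimensional discrete Lugiato-Lefever equation display chaotic domains embedded in a homogeneous background. We prove that such chimera states exist, are stable, and belong to a universal family. For every coupling $\kappa>\sqrt3$ there is an open range of pump and detuning in which one array, with all its parameters fixed, reproduces every smooth flow on every closed manifold to any accuracy, as a slow modulation of a localized oscillation. The initial condition alone selects the flow. The same array has chaotic attractors on domains of any shape, built from square cells of a fixed size. Their number of positive Lyapunov exponents and their Kaplan-Yorke dimension lie between two constant multiples of the area, and their entropy is at least proportional to it.
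\end{abstract}

\maketitle

\begin{quotation}
A square array of identical optical cavities under uniform illumination can emit steadily in one region and chaotically in another. These optical chimera states have been known from computations. Here they are constructed analytically. Pairs of cavities act as oscillators, rows of bright cavities tune their frequencies, and the distances between the oscillators set their couplings. A pattern written into the initial field thus turns the array into an analog computer. In particular, the pattern can be chosen to produce stable chaos whose dimension grows in proportion to the area it occupies.
\end{quotation}

\section{Introduction}

Identical oscillators with homogeneous coupling may split into coherent and incoherent groups, forming a chimera state \cite{Kuramoto,Abrams}. In optics, localized chaos of this kind was predicted for chains of Kerr resonators \cite{Clerc17} and observed in a modulated resonator \cite{Nielsen}. Two coupled resonators already show self-pulsing \cite{Yelo} and, numerically, chaotic switching \cite{Giraldo}. Clerc, Coulibaly, Ferr\'e, and Tlidi \cite{Clerc20} simulated the square array. They found a family of chimeras selected by the initial condition, with a Kaplan-Yorke dimension that increases with the incoherent area. To our knowledge, the existence, stability, and extensivity of such states have not been proved.

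The closest rigorous results concern other models. Bick and Ashwin \cite{Bick} constructed chaotic weak chimeras of phase oscillators. Turaev and Zelik \cite{TZ} obtained positive space-time entropy in a Ginzburg-Landau equation from grids of weakly interacting chaotic soliton pairs; see also Ref.~\onlinecite{ZM}. Pol\'a\v{c}ik \cite{Polacik} and Vakulenko \cite{Vakulenko} realized prescribed vector fields in dissipative systems by adapting the equation to the field. Single maps that approximate all dynamics are known from genericity arguments \cite{Turaev}.

The purpose of this paper is to prove that the model of Ref.~\onlinecite{Clerc20} has stable, extensively chaotic chimeras, and that at fixed parameters its localized states approximate every finite-dimensional flow. We borrow continuation from uncoupled sites \cite{MA,MS}, the phase description of distant oscillating solitons \cite{TVZ}, the use of a grid of chaotic units \cite{TZ}, analog computation of polynomial vector fields \cite{Shannon}, and planar crossovers \cite{McColl}. The arguments are analytical throughout. They apply at large detuning, and do not cover the particular pump and detuning simulated in Ref.~\onlinecite{Clerc20}.

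\section{Driven array of Kerr resonators: model and family of chimera states}

The intracavity fields obey the discrete Lugiato-Lefever equation \cite{LL,Peschel,Clerc20}
\begin{equation}
\partial_T\Psi_n=E_0-(1+i\Delta)\Psi_n-i|\Psi_n|^2\Psi_n-i\kappa(A\Psi)_n,\qquad n\in\ZZ^2,
\end{equation}
where $(A\Psi)_n$ is the sum over the four neighbors of $n$. The phase space is $\ell^\infty(\ZZ^2)$, so stability allows perturbations of all cavities at once. We write $|n|=|n_1|+|n_2|$. The substitution
\[
\Delta=-1/\gamma,\qquad E_0=f\gamma^{-3/2},\qquad T=\gamma t,\qquad \Psi=-i\gamma^{-1/2}\psi
\]
gives
\begin{equation}\label{model}
\dot\psi_n=-\gamma\psi_n-i\left[(|\psi_n|^2-1)\psi_n-f+\kappa\gamma(A\psi)_n\right].
\end{equation}
Our assumption on the parameters is the following.
\begin{itemize}
\item[(P)] $\kappa>\sqrt3$; the pump $f<f_*=\sqrt{2/27}$ is close enough to $f_*$, given $\kappa$; and $\gamma>0$ is small enough, given $\kappa$ and $f$.
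\end{itemize}
The thresholds arise only in Secs.~\ref{blocks} and \ref{tails}. They are locally uniform, so (P) holds on an open set of $(\kappa,\Delta,E_0)$. The coupling $\kappa=1.876$ of Ref.~\onlinecite{Clerc20} is allowed. Let $\psi^0$ be the homogeneous steady state of lowest intensity.

\begin{theorem}[Universality]\label{T1}
Fix parameters satisfying {\rm(P)}. There is $\omega>0$ with the following property. For every smooth vector field $V$ on a closed manifold $\mathcal M$ and every $\eta>0$, Eq.~\eqref{model} has an asymptotically stable invariant $C^1$ manifold diffeomorphic to $\mathcal M\times S^1$. Its points tend to $\psi^0$ exponentially as $|n|\to\infty$. In suitable coordinates the motion on it is
\[
\dot y=\delta\,[V(y)+g_1(y,\vartheta)],\qquad \dot\vartheta=\omega+g_2(y,\vartheta),
\]
with $\delta>0$ and $\|g_1\|_{C^1},\|g_2\|_{C^1}<\eta$.
\end{theorem}

A \emph{cell} of side $\Lambda$ is a square $\Lambda z+[0,\Lambda)^2$ with $z\in\ZZ^2$.

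\begin{theorem}[Extensive chimeras]\label{T2}
Fix parameters satisfying {\rm(P)}. There are an integer $\Lambda$ and constants $c,C>0$ such that, for every union $\mathcal D$ of $N\ge1$ cells of side $\Lambda$, Eq.~\eqref{model} has a compact, asymptotically stable invariant set $\mathcal A$ with these properties.
\begin{itemize}
\item[(i)] On $\mathcal A$, $|\psi_n-\psi^0|\le Ce^{-c\,\mathrm{dist}(n,\mathcal D)}$.
\item[(ii)] Along every orbit in $\mathcal A$, an $N$-dimensional space of perturbations grows at an exponential rate of at least $c$.
\item[(iii)] For every ergodic measure on $\mathcal A$, the number $n_+$ of positive Lyapunov exponents and the Kaplan-Yorke dimension satisfy $N\le n_+\le D_{KY}\le CN$.
\item[(iv)] The topological entropy of $\mathcal A$ is at least $cN$.
\end{itemize}
\end{theorem}

By (ii), $\mathcal A$ contains no stable equilibrium, cycle, or quasiperiodic orbit at which the chaos could end.

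\section{Formation of 2D optical chimera states}

We identify the field at a site with a vector of $\mathbb R^2$, and multiplication by $-i$ with $\JJ=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. From now on $i$ refers to complexification. Let $H=\frac14(|\psi|^2-1)^2-fx$, where $x$ is the first component of $\psi$. The deviation $u=\psi-\psi^0$ satisfies
\begin{equation}\label{dev}
\dot u=F(u)=-\gamma u+\JJ\,[(S+\kappa\gamma A)u+\NN(u)],\qquad S=H''(\psi^0).
\end{equation}
Here $\NN$ acts site by site, has only quadratic and cubic terms, and has a symmetric derivative. We put $\langle u,v\rangle=\sum_nu_n^Tv_n$. A prime on a periodic function denotes the derivative with respect to its phase. In Secs.~\ref{blocks} and \ref{tails}, constants $C$ in estimates depend only on $\kappa$ and $f$.

\subsection{Oscillating and stationary localized states}\label{blocks}

At $\gamma=0$ each site obeys $\dot\psi=\JJ\nabla H$. There are two centers $(x_\pm,0)$, with $x_\pm^3-x_\pm=f$, $x_+>1$, and $-1/\sqrt3<x_-<0$. We call them bright and dark. With $I=x_\pm^2$, the Hessian is $\mathrm{diag}(3I-1,I-1)$. It is positive at the bright center and negative at the dark one. Label the nearby orbits by their enclosed area $2\pi J$, and parametrize them by an angle with $\dot\phi=\omega_\pm(J)>0$:
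\begin{equation}\label{orbits}
\psi_\pm(J,\phi)=(x_\pm,0)+\sqrt{2J}\,(\sigma_\pm\cos\phi,\ \mp\sigma_\pm^{-1}\sin\phi)+O(J),\qquad \sigma^4=\frac{I-1}{3I-1}.
\end{equation}
We have $\omega_\pm(0)^2=(3I-1)(I-1)$. At $f=f_*$,
\begin{equation}\label{values}
I_\pm=\frac{2\pm\sqrt3}{3},\qquad \omega_\pm(0)^2=\frac23,\qquad \sigma_\pm^4=I_\mp,\qquad \sigma_+\sigma_--\frac1{\sigma_+\sigma_-}=-\frac2{\sqrt3}.
\end{equation}
Both intensities increase with $f$, so $\partial_f\omega_+>0>\partial_f\omega_-$ near $(J,f)=(0,f_*)$.

To find $\partial_J\omega_\pm$, insert $\psi=(x_\pm,0)+\sqrt{2\rho}\,(\sigma\cos\phi,\sigma^{-1}\sin\phi)$ in $H$. This gives $H=\mathrm{const}+\nu\rho+h_3(\phi)\rho^{3/2}+h_4(\phi)\rho^2$, with $\nu=(3I-1)\sigma^2$. Solving for $\rho$ on a level curve and averaging over $\phi$ yields $H=\mathrm{const}+\nu J+c_2J^2+O(J^3)$, where
\[
c_2=\overline{h_4}-\frac{3\,\overline{h_3^2}}{2\nu}
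=\frac{3\sigma^4+2+3\sigma^{-4}}8-\frac{3I\,(5\sigma^4+2+\sigma^{-4})}{4(3I-1)} .
\]
Since $\omega_\pm=\pm\partial_JH$, at $f=f_*$ we get
\begin{equation}\label{twist}
\partial_J\omega_\pm(0)=\frac{\pm10-7\sqrt3}{6},\qquad\text{hence}\qquad \partial_J\omega_-<\partial_J\omega_+<0 .
\end{equation}
For $f$ slightly below $f_*$ there is therefore a small $J_0>0$ with $\omega_+(J_0)=\omega_-(J_0)=\omega_0$, and
\begin{equation}\label{nonres}
\omega_0<\omega_+(0)<\omega_-(0)<\tfrac32\omega_0 .
\end{equation}
Let $W(J_+,J_-,\chi)$ be the mean over $\phi$ of $\psi_+(J_+,\phi+\chi)\cdot\psi_-(J_-,\phi)$. At $J_\pm=J_0$, Eqs.~\eqref{orbits} and \eqref{values} give $W=\mathrm{const}-(2/\sqrt3)J_0\cos\chi+o(J_0)$, in $C^2$ with respect to $\chi$, as $f\uparrow f_*$. Because $\kappa>\sqrt3$, there is $\chi_0$ at which
\begin{equation}\label{balance}
2J_0+\kappa W_\chi=0,\qquad W_{\chi\chi}>0 .
\end{equation}

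\begin{lemma}\label{L1}
Under {\rm(P)}, Eq.~\eqref{dev} has the following solutions.
\begin{itemize}
\item[(a)] A \emph{breather} $b(\theta)$, with $\dot\theta=\omega=\omega_0+O(\gamma)$, whose core consists of a bright site at $0$ and a dark site at $e_1=(1,0)$. Its Floquet multiplier $1$ is simple, and the rest of its Floquet spectrum lies inside the unit circle.
\item[(b)] For every $M\ge1$, an exponentially stable stationary \emph{bar} $s^M$, whose core consists of the bright sites $(0,1),\dots,(0,M)$.
\end{itemize}
Both satisfy $|u_n|\le C(C\gamma)^{d(n)}$, where $d(n)$ is the distance to the core. Moreover, $|s_n^{M+1}-s_n^M|\le C(C\gamma)^{|n-(0,M+1)|}$.
\end{lemma}

\begin{proof}
\emph{Existence.} The bars follow from the implicit function theorem at $\gamma=0$, uniformly in $M$. For the breather, use $(J_\pm,\phi_\pm)$ at the core sites, put $\chi=\phi_+-\phi_-$, and let $y$ collect the deviations of the other sites from $(x_-,0)$. The return map to $\phi_-=0$ is
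\begin{equation}\label{return}
J_\pm\mapsto J_\pm+\gamma Q_\pm,\qquad
\chi\mapsto\chi+2\pi\Big(\frac{\omega_+(J_+)}{\omega_-(J_-)}-1\Big)+O(\gamma),\qquad
y\mapsto Y(y,J_-)+O(\gamma),
\end{equation}
with all terms smooth and $Y(0,J_-)=0$. Let $P$ be the return time. Where $\gamma=0$, $y=0$, and $\omega_+=\omega_-$, we have
\[
Q_\pm=-P\,(2J_\pm+\kappa W_\chi).
\]
Indeed, the damping contracts areas at the rate $2\gamma$. The coupling term follows from $\JJ\nabla J_\pm=\pm\psi_\pm'$, and constant neighbors contribute nothing over a period.

We solve $Q_\pm=0$ together with the fixed-point equations for $\chi$ and $y$. At $\gamma=0$, $(J_0,J_0,\chi_0,0)$ is a solution. The derivative of the $y$ equation is invertible by \eqref{nonres}, so a null vector of the Jacobian has $\delta y=0$. The $\chi$ equation gives $\partial_J\omega_+\delta J_+=\partial_J\omega_-\delta J_-$, and $Q_+-Q_-$ gives $\delta J_+=\delta J_-$. Thus $\delta J_\pm=0$ by \eqref{twist}, and then $\delta\chi=0$ by \eqref{balance}. The implicit function theorem applies.

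\emph{Decay.} Off the core, $b_n=O(\gamma)$, and $\omega\partial_\theta-\JJ S$ has a bounded inverse on periodic functions by \eqref{nonres}. Hence $\|b_n\|_\infty\le C\gamma\max_{|m-n|=1}\|b_m\|_\infty$. Iterate this $d(n)$ times. The same argument applies to $s^M$ and to $s^{M+1}-s^M$. By Eq.~\eqref{dev}, all phase derivatives of $b$ decay at the same rate as $b$.

\emph{Stability.} Let $\mathsf M$ be the monodromy operator. The convolution operator $L=DF(0)$ has its spectrum on the line $\re\lambda=-\gamma$, because $S+\kappa\gamma A$ is negative definite. The difference $\mathsf M-e^{PL}$ maps $\ell^\infty$ boundedly into a space of exponentially decaying sequences, and so is compact. The spectrum of $\mathsf M$ in $|m|>e^{-\gamma P}$ therefore consists of isolated eigenvalues. Their eigenvectors $v=(m-e^{PL})^{-1}(\mathsf M-e^{PL})v$ lie in $\ell^2$. The operator $e^{\gamma P}\mathsf M$ preserves the Hermitian form $i\langle\bar v,\JJ v\rangle$, so this form vanishes on such eigenvectors.

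On both $\ell^2$ and $\ell^\infty$, $\mathsf M$ is within $O(\gamma)$ of the uncoupled monodromy. The latter has the eigenvalue $1$ with multiplicity four, and two distinct semisimple eigenvalues $e^{\pm2\pi i\omega_-(0)/\omega_0}$. The form is uniformly definite on each of the last two eigenspaces, and hence on vectors close to them. This excludes multipliers with $|m|>e^{-\gamma P}$ other than the four near $1$.

One of these four is $1$. The other three belong to the return map, and their spectral subspace is a graph $\delta y=O(\gamma)(\delta J,\delta\chi)$. In the variables $(\delta J_\pm/\sqrt\gamma,\delta\chi)$, the derivative of \eqref{return} on it is
\[
\mathrm{Id}+\sqrt\gamma\,P\begin{pmatrix}0&0&-\kappa W_{\chi\chi}\\0&0&-\kappa W_{\chi\chi}\\ \partial_J\omega_+&-\partial_J\omega_-&0\end{pmatrix}+O(\gamma).
\]
By \eqref{twist} and \eqref{balance}, one eigenvalue is real and the other two are $1\pm ic\sqrt\gamma+O(\gamma)$ with $c>0$. Preservation of the form makes the spectrum invariant under $m\mapsto e^{-2\gamma P}/\bar m$, a map that preserves arguments. The nonreal pair thus has modulus $e^{-\gamma P}$, and the real multiplier is the image $e^{-2\gamma P}$ of $1$.

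For a bar, apply the definiteness argument to $DF(s^M)$. At $\gamma=0$ it has four distinct eigenvalues $\pm i\omega_+(0)$ and $\pm i\omega_-(0)$, each with a definite eigenspace, uniformly in $M$.
\end{proof}

\subsection{Tails and phase response}\label{tails}

Multiply the Floquet solution with multiplier $m=e^{-2\gamma P}$ by $e^{2\gamma t}$. The result is a real periodic solution $w(\theta)$ of
\begin{equation}\label{weq}
\omega w'=\gamma w+\JJ[S+\kappa\gamma A+D\NN(b)]w .
\end{equation}
We claim that it can be normalized so that
\begin{equation}\label{w1}
w=b'+\gamma\tilde w,\qquad |\tilde w_n|\le C(C\gamma)^{d(n)} .
\end{equation}
Let $\xi$ be a unit eigenvector of the linearized return map for $m$, and let $\delta P$ be the derivative of the return time along $\xi$. Suppose that $\delta P\to0$ along a sequence $\gamma\to0$. Then $\delta y\to0$ and $\delta J_-\to0$. The $\chi$ row of \eqref{return} gives $\delta J_+\to0$, and the $J$ rows divided by $\gamma$ give $\delta\chi\to0$. This is impossible, so $\delta P$ stays away from zero. Since $\mathsf M\xi=m\xi-\omega\,\delta P\,b'$, we may take $w(0)=b'+(1-m)\xi/(\omega\,\delta P)$. Thus $\tilde w$ is uniformly bounded. It solves \eqref{weq} with the additional source $2b'$, and the decay argument of Lemma~\ref{L1} proves \eqref{w1}.

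At the bright site, any limit of $\tilde w$ as $\gamma\to0$ solves $\omega_0\tilde w'=\JJ H''(\psi_+)\tilde w+2\psi_+'$. The periodic solutions are $-2\partial_J\psi_+/\partial_J\omega_+$ plus multiples of $\psi_+'$. At fixed action, $\partial_fH=-\bar x$, where $\bar x$ is the mean of $x$ over the orbit. Hence $\partial_J\bar x=-\partial_f\omega_+$, and
\begin{equation}\label{mean}
\text{the mean of the first component of $\tilde w$ at site $0$ tends to }\ 2\,\partial_f\omega_+/\partial_J\omega_+\ne0 .
\end{equation}

The function $\JJ w$ solves the adjoint variational equation. As the multiplier $1$ is simple, there is $c_*\ne0$ such that $Z=c_*\JJ w$ satisfies $\langle Z,b'\rangle=1$. Put $q=c_*D\NN(b)w$. We shall see that the tail $u$ of another object shifts the frequency of the breather by $\langle Z,\JJ D\NN(b)u\rangle=\langle q,u\rangle$.

\begin{lemma}\label{L2}
Under {\rm(P)} there are $\mu_0>0$ and $\mu_1\in\mathbb C$, with $0.99\mu_0<\re\mu_1<\mu_0$ and $e^{2\mu_1}\notin\mathbb R$, such that the following hold.
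\begin{itemize}
\item[(a)] Let $\tilde b$ be a breather, rotated by a multiple of $\pi/2$, with its bright site at $Re+a$, where $e$ is a unit lattice vector and $a\in\ZZ^2$. Let $R\to\infty$ with $e^{iR\im\mu_1}\to1$. Then $R^{1/2}e^{R\re\mu_1}\langle q(\theta),\tilde b(\tilde\theta)\rangle$ converges in $C^2$. The mean of the limit over a common shift of the phases is
\[
\im\big(\Gamma e^{-\mu_1a\cdot e}e^{i(\tilde\theta-\theta)}\big),
\]
where $\Gamma\ne0$ depends on $e$ and the rotation, but not on $a$.
\item[(b)] Let $\tilde s^M$ be the bar translated by $-De_1$. As $D\to\infty$, $D^{1/2}e^{\mu_0D}\langle q(\theta),\tilde s^M\rangle$ converges in $C^2$. The mean $a_M$ of the limit satisfies $|a_M|\to\infty$ and $\sup_M|a_{M+1}-a_M|<\infty$.
\item[(c)] The functions $b$, $w$, their phase derivatives, and each $s^M$ are $O(e^{-\alpha|n|})$, where $\alpha=0.99\mu_0$.
\end{itemize}
\end{lemma}

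\begin{proof}
A hat with index $l$ denotes the coefficient of $e^{il\theta}$. With $B_l=-(\gamma+il\omega)\JJ-S$, Eqs.~\eqref{dev} and \eqref{weq} become
\begin{equation}\label{harm}
(B_l-\kappa\gamma A)\hat b_l=\widehat{\NN(b)}_l,\qquad
(B_l^T-\kappa\gamma A)\hat w_{-l}=\hat q_{-l}/c_*,\qquad
(B_0-\kappa\gamma A)s^M=\NN(s^M).
\end{equation}
The eigenvalues of $B_l$ are $1-2I\pm\sqrt{I^2-(\gamma+il\omega)^2}$, where $I=|\psi^0|^2$. For $l=0,1$ let $\beta_l$ be the one with the minus sign. Let $r_l$ and $\tilde r_l^{\,T}$ be its right and left eigenvectors, with $|r_l|=\tilde r_l^{\,T}r_l=1$. By \eqref{values}, both eigenvalues of $B_0$ are real and exceed $0.7$. By \eqref{nonres}, $\beta_1$ has a positive limit as $\gamma\to0$, which is below $0.1$ for $f$ near $f_*$. Also $0<\im\beta_1=O(\gamma)$. Define $\mu_l$ by
\[
2\cosh\mu_l+2=\beta_l/(\kappa\gamma),\qquad \mu_l=\log\frac{\beta_l}{\kappa\gamma}+O(\gamma).
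\]
For small $\gamma$ this gives the stated properties of $\mu_0$ and $\mu_1$, and also (c).

\emph{Green's functions.} A Fourier transform in $n_2$ shows that the kernel of $(\beta_l-\kappa\gamma A)^{-1}$ is
\[
G_l(n)=\frac1{4\pi\kappa\gamma}\int_{-\pi}^{\pi}\frac{e^{ikn_2-\mu(k)|n_1|}}{\sinh\mu(k)}\,dk,\qquad 2\cosh\mu(k)+2\cos k=\frac{\beta_l}{\kappa\gamma}.
\]
Since $d\mu/d(\cos k)=-1/\sinh\mu$ has negative real part, $\re\mu(k)$ has a unique, nondegenerate minimum at $k=0$. Laplace's method gives
\begin{equation}\label{green}
R^{1/2}e^{\mu_lR}\,G_l(Re+n)\longrightarrow c_l\,e^{-\mu_ln\cdot e},\qquad c_l\ne0,
\end{equation}
and bounds the left side by a constant times $(1+|n|)^{1/2}e^{|n|\re\mu_l}$. The right sides of \eqref{harm} decay like $(C\gamma)^{2d(n)}$, so the limit can be taken inside sums against them.

For $l\ne\pm1$ we have $\|B_l^{-1}\|\le2$, and the Neumann series bounds the kernel of $(B_l-\kappa\gamma A)^{-1}$ by $C(8\kappa\gamma)^{|n|}$. The same bound holds for the second eigenvalue of $B_{\pm1}$. Since $|\beta_1|<0.1$ and $b$ is smooth in $\theta$, the sum of these contributions vanishes in the limit (a). In (b), the larger eigenvalue of $B_0$ obeys \eqref{green} with a larger exponent, so it does not contribute either.

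Both limits therefore exist. Write $\mathcal E_e[z]=\sum_ne^{\mu_ln\cdot e}z_n$, with $l=1$ in (a) and $l=0$ in (b). Up to nonzero constants, $\Gamma$ is the product of two such sums, for $z=r_1^T\hat q_{-1}/c_*$ and $z=\tilde r_1^{\,T}\widehat{\NN(b)}_1$, each taken toward the other breather. Likewise, $a_M$ is a fixed nonzero multiple of
\[
\mathcal E_{-e_1}\big[r_0^T\hat q_0/(c_*\gamma)\big]\ \mathcal E_{e_1}\big[\tilde r_0^{\,T}\NN(s^M)\big].
\]

\emph{The four sums do not vanish.} Each of the four sequences $z$ satisfies $|z_n|\le C(C\gamma)^{2d(n)}$. For the third one, this follows from \eqref{w1}, because $D\NN(b)b'=\NN(b)'$ has zero mean. By \eqref{harm}, $z=(\beta_l-\kappa\gamma A)\varphi$, where $\varphi$ is, respectively,
\[
r_1^T\hat w_{-1},\qquad \tilde r_1^{\,T}\hat b_1,\qquad r_0^T\hat{\tilde w}_0,\qquad \tilde r_0^{\,T}s^M .
\]
Let $k$ be the maximum of $n\cdot e$ over the core. Since $|e^{\mu_l}|$ is of order $1/\gamma$,
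\begin{equation}\label{front}
e^{-\mu_lk}\mathcal E_e[z]=\beta_l\sum_{n\in\mathrm{core},\ n\cdot e=k}\varphi_n+O(\gamma),
\end{equation}
with the error $O(M\gamma)$ for a bar.

At $\gamma=0$ the matrix $B_1$ is Hermitian, so $\tilde r_1=\bar r_1$. By \eqref{w1}, the first $\varphi$ is then $-i$ times the conjugate of the second. As $f\uparrow f_*$, $r_1$ becomes parallel to $(\sigma_-,-i/\sigma_-)$. By \eqref{orbits} and \eqref{values}, the ratio of the values of $|\varphi|$ at the bright and dark core sites tends to
\[
\frac{2/\sqrt3}{\sigma_-^2+\sigma_-^{-2}}\in(0,1).
\]
Thus the two values and their sum are nonzero, and \eqref{front} gives $\Gamma\ne0$ in every direction.

As $\gamma\to0$, $r_0$ and $\tilde r_0$ tend to $(1,0)$. The third sum is therefore nonzero by \eqref{mean}. The fourth equals $M[\beta_0(x_+-x_-)+O(\gamma)]$. By Lemma~\ref{L1}, its increment from $M$ to $M+1$ is at most
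$C\sum_ne^{\mu_0|n_1|}(C\gamma)^{|n_1|+|n-(0,M+1)|}$, which is finite and independent of $M$.
\end{proof}

\subsection{Interaction between localized states}

The parameters are fixed from now on. Call a finite set $\mathcal G\subset\ZZ^2$ \emph{admissible} if each $j\in\mathcal G$ is assigned a neighbor $j^*\notin\mathcal G$, with $j\mapsto j^*$ injective. A \emph{lattice network} is a vector field of Sakaguchi-Kuramoto type \cite{SK} on $\mathbb T^{\mathcal G}$,
\begin{equation}\label{network}
K_j(\theta)=\Omega_j+\sum_{k\in\mathcal G,\ |k-j|=1}\im\big(\Gamma_{jk}\,e^{-\mu_1m_{jk}}\,e^{i(\theta_k-\theta_j)}\big),
\end{equation}
with arbitrary real $\Omega_j$ and arbitrary integers $m_{jk}=m_{kj}$. Here $\Gamma_{jk}$ is the constant of Lemma~\ref{L2}(a), when each breather $j$ is rotated so that $-e_1$ goes to $j^*-j$. These constants take finitely many nonzero values. We write $\mathbf 1=(1,\dots,1)$ and use the maximum norm for phases, with the induced norm for derivatives.

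\begin{lemma}\label{L3}
Given a lattice network $K$ and $\eta>0$, there are $\Lambda$, $\delta\in(0,\eta)$, and $\tilde\omega$ with $|\tilde\omega-\omega|<\eta$ such that the following holds. For every union $\mathcal D$ of $N$ cells, Eq.~\eqref{model} has an exponentially attracting invariant $C^1$ torus $(\mathbb T^{\mathcal G})^N$ on which
\begin{equation}\label{reduced}
\dot\theta^{(z)}=\tilde\omega\mathbf 1+\delta\,[K(\theta^{(z)})+g^{(z)}(\theta)],\qquad z=1,\dots,N,\qquad \|g\|_{C^1}<\eta .
\end{equation}
Transverse perturbations decay at a rate greater than $\delta/\eta$. The torus satisfies Theorem~\ref{T2}(i), with constants independent of $\mathcal D$.
\end{lemma}

\begin{proof}
\emph{Placement.} Let $R\to\infty$ with $e^{iR\im\mu_1}\to1$, and set $\delta=R^{-1/2}e^{-R\re\mu_1}$. Along a subsequence we can choose integers $D(R)$ so that $D^{-1/2}e^{-\mu_0D}/\delta$ has a positive limit $t_*$, as small as we wish. By Lemma~\ref{L2}(b), the numbers $t_*a_M$ are then $\eta/2$-dense in a half-line. Fix a constant $\Omega$ and lengths $M_j$ with $|t_*a_{M_j}-\Omega-\Omega_j|<\eta/2$. Put $\tilde\omega=\omega+\delta\Omega$.

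Choose $o_j\in\ZZ^2$ with $(o_k-o_j)\cdot(k-j)=m_{jk}$ for all neighbors in $\mathcal G$. This is possible because the first components are determined row by row and the second components column by column. Place the rotated breather $j$ at $Rj+o_j$. Place a bar of length $M_j$, rotated in the same way, at distance $D$ from it in the direction $j^*-j$. Repeat this pattern in each cell of $\mathcal D$. We take $\Lambda$ to be a large fixed multiple of $R$, so that the patterns are at least $3R$ apart.

Since $D/R\to\re\mu_1/\mu_0\in(0.99,1)$, the objects lie within $0.01R$ of distinct points of $R\ZZ^2$. Put $\varrho=e^{-0.98\alpha R}$. Then
\begin{equation}\label{small}
\varrho^{4/3}=o(\delta).
\end{equation}
All estimates below are uniform in $\mathcal D$, because the objects are of finitely many types and sums over them converge geometrically.

\emph{The torus.} Denote the objects by $u_j$ and their sum by $U(\theta)$. Only the breathers carry phases. Consider the system
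\begin{equation}\label{extended}
\dot\theta_j=\omega+\zeta_j,\qquad \zeta_j=\langle Z_j(\theta_j),v\rangle,\qquad
\dot v=F(U+v)-\sum_jb_j'\,\dot\theta_j ,
\end{equation}
with $v\in\ell^\infty$ unconstrained. Each solution gives a solution $u=U(\theta)+v$ of Eq.~\eqref{dev}, and every initial condition near the image of $U$ arises in this way. The last equation reads $\dot v=\mathcal L(\theta)v+\mathcal R(\theta)+O(\|v\|^2)$, where
\[
\mathcal L=DF(U)-\sum_jb_j'\langle Z_j,\cdot\,\rangle,\qquad
\mathcal R=\JJ\Big[\NN(U)-\sum_j\NN(u_j)\Big].
\]
Every monomial of $\mathcal R$ involves two different objects, so $\|\mathcal R\|_{C^1}=O(\varrho)$.

For a single object, solutions of $\dot v=\mathcal Lv$ decay exponentially by Lemma~\ref{L1}. Indeed, for a breather $\dot\zeta=-\zeta$, while $v-\zeta b'$ solves the variational equation in its stable subspace. Choose $t_0$ so that all single-object propagators over time $t_0$ have norm at most $1/4$. Let $\mathsf T(\theta)$ be the propagator of $\mathcal L(\theta+\omega t\mathbf 1)$ over that time. The matrix elements of all these propagators decay exponentially off the diagonal, uniformly for times up to $t_0$. Within distance $R/4$ of any site, $\mathcal L$ differs by $o(1)$ from the operator of the object nearest to that site. Duhamel's formula, evaluated site by site, gives $\|\mathsf T\|\le1/2$ for large $R$.

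The time-$t_0$ map of \eqref{extended} is thus $(\theta,v)\mapsto(\theta+\omega t_0\mathbf 1+p_1,\ \mathsf T(\theta)v+p_2)$, where
\[
p_1,\ D_\theta p_1,\ D_vp_2=O(\varrho+\|v\|),\qquad
p_2,\ D_\theta p_2=O(\varrho+\|v\|^2),\qquad D_vp_1,\ D\mathsf T=O(1).
\]
For suitable $C_1$ and $C_2$, the graph transform preserves and contracts the set of graphs $v=h(\theta)$ with $\|h\|\le C_1\varrho$ and $\mathrm{Lip}\,h\le C_2\varrho$. Its fixed point is $C^1$ by the section theorem \cite{HPS}, and is invariant under the flow by uniqueness. It attracts a neighborhood at a rate independent of $R$. The map $U+h$ is an embedding, since $U$ is uniformly bi-Lipschitz.

Now weight the supremum norm by $e^{c\,d(n)}$, where $d(n)$ is the distance to the nearest object. For small $c>0$, the norm of $\mathsf T$ changes by $O(c)$, and $\mathcal R$ stays bounded. As the nonlinearity is local, one step takes the weighted norm $\|v\|_*$ to at most $\frac34\|v\|_*+C$. Iterating the zero graph proves the localization.

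\emph{The phase equation.} Using $\omega Z_j'=-DF(b_j)^TZ_j$, we find
\[
\dot\theta_j+\dot\zeta_j=\omega+\langle Z_j,\mathcal R\rangle+\zeta_j\langle Z_j',v\rangle
+\langle Z_j,[DF(U)-DF(b_j)]v\rangle-\sum_{k\ne j}\langle Z_j,b_k'\rangle\zeta_k+O(\|v\|^2).
\]
On $v=h(\theta)$, all terms after the second are $O(R^2\varrho^2)$ in $C^1$. The part of $\langle Z_j,\mathcal R\rangle$ that is linear in the other objects is $\sum_{k\ne j}\langle q_j,u_k\rangle$. A remaining monomial either has the type $Z_ju_ju_k^2$, or contains $Z_ju_ku_l$ with $j,k,l$ distinct. The distances from a site to three objects add up to at least $3/2$ of their minimal separation. These monomials therefore total $O(R^2\varrho^{3/2})$ in $C^1$. In the coordinates $\theta_j+\zeta_j$, which differ from $\theta_j$ by $O(\varrho)$ in $C^1$ and which we rename $\theta_j$,
\[
\dot\theta_j=\omega+\sum_{k\ne j}\langle q_j,u_k\rangle+O(\varrho^{4/3})\qquad\text{in }C^1 .
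\]

Objects at nonadjacent points of $R\ZZ^2$ contribute $O(\varrho^2)$ to this sum. A bar at an adjacent point that belongs to another breather differs from breather $j$ by at least $R-O(1)$ in one coordinate. By the integral for $G_0$, it contributes $O(e^{-\mu_0R})=o(\delta)$. Only the neighboring breathers and the bar of $j$ itself remain.

By Lemma~\ref{L2} and \eqref{small}, each cell obeys $\dot\theta=\omega\mathbf 1+\delta[X(\theta)+o(1)]$, with the error small in $C^1$ as a function of all the phases. Here $X$ is a fixed $C^2$ field. Its mean $\bar X$ over common shifts is \eqref{network} with $\Omega_j$ replaced by $t_*a_{M_j}$. The change of variables
\[
\theta\mapsto\theta-\frac{\delta}{2\pi\omega}\int_0^{2\pi}s\,(X-\bar X)(\theta+s\mathbf 1)\,ds
\]
in each cell replaces $X$ by $\bar X+O(\delta)$. For large $R$ this is \eqref{reduced}.
\end{proof}

\subsection{Networks with prescribed dynamics}

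We use two standard facts \cite{HPS,Fenichel}. First, a compact normally attracting invariant manifold persists under $C^1$-small perturbations and moves little in $C^1$. Second, if a normally attracting manifold of equilibria is perturbed smoothly by $\varepsilon X$, the field on the perturbed manifold is $\varepsilon$ times the projection of $X$ along the stable directions, up to $O(\varepsilon^2)$ in $C^1$ on compact sets.

Say that a smooth field \emph{carries} a field $V'$ on $\mathcal M$ if it has a compact normally attracting invariant $C^1$ manifold $\Sigma$ and a smooth map $\pi$, defined near $\Sigma$, that restricts to a diffeomorphism $\Sigma\to\mathcal M$ and sends the field to a positive constant multiple of $V'$. By the first fact, a $C^1$-close field carries a field $C^1$-close to $V'$. By the second, the same is true of a slow-fast system whose reduced field carries $V'$. For networks, we apply this notion modulo the common shift of all variables.

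\begin{lemma}\label{L4}
For every smooth $V$ on a closed manifold $\mathcal M$, there are lattice networks that carry fields arbitrarily $C^1$-close to $V$ and have negative divergence on $\Sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1: a circuit.} Embed $\mathcal M$ in a Euclidean space and extend $V$ with a strong normal contraction. A $C^1$ approximation gives a polynomial field $Q$ that carries a field close to $V$. Consider directed networks of the form
\begin{equation}\label{quad}
\dot x_\nu=\lambda_\nu+\sum_{\nu'\to\nu}\big[a_{\nu\nu'}(x_{\nu'}-x_\nu)+b_{\nu\nu'}(x_{\nu'}-x_\nu)^2\big]
\end{equation}
with real coefficients. Include a reference node with $\dot x_0=0$, and measure all variables from $x_0$. Adjusting the arrow from $x_0$ gives any affine gate $\varepsilon\dot x=\lambda+\sum a_\nu x_\nu-x$. The gate
\[
\varepsilon\dot x=(x_0-x)+\tfrac12(a-x)^2+\tfrac12(b-x)^2-(x_0-x)^2
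\]
reads $\varepsilon\dot x=a^2-x$ when its inputs satisfy $b=-a$. Products are differences of squares. Hence an acyclic circuit of gates computes the numbers $y_l+Q_l(y)$ from state nodes $y_l$. Feed each output $x$ back through $\dot y_l=x-y_l$. For fixed $y$, the gates have an equilibrium with a triangular Jacobian whose diagonal entries are $-1/\varepsilon$. The reduced field is $\dot y=Q(y)$.

\emph{Step 2: removal of crossings.} Draw the network in the plane with finitely many simple crossings. Replace a crossing of arrows that transmit $a$ and $b$ by seven affine gates, relaxing to
\[
a_1=a,\quad b_1=b,\quad a_2=a_1,\quad b_2=b_1,\quad c=\tfrac12(a_1+b_1),\quad a_3=2c-b_2,\quad b_3=2c-a_2 .
\]
The arrows continue from $a_3$ and $b_3$. There is no crossing if $a_1,a_2,b_3,a_3,b_2,b_1$ are placed in this order around a hexagon with center $c$. The variable $e=2c-a_2-b_2$ obeys $\varepsilon\dot e=-e$, and
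\[
\varepsilon\dot a_3=a_2+e-a_3,\qquad \varepsilon\dot b_3=b_2+e-b_3 .
\]
With $e$ in place of $c$, the fast Jacobian is still triangular, and the reduced field is unchanged. Fix $\varepsilon$ small.

\emph{Step 3: phases.} In \eqref{quad}, replace each difference $d$ by $h^{-1}\sin hd$ and each square $d^2$ by $2h^{-2}(1-\cos hd)$. For small $h$ this is a $C^1$-small change on compact sets. With $\Theta=hx$ we obtain a planar network
\begin{equation}\label{planar}
\dot\Theta_\nu=\varpi_\nu+\sum_{\nu'\to\nu}\im\big(c_{\nu\nu'}e^{i(\Theta_{\nu'}-\Theta_\nu)}\big),\qquad c_{\nu\nu'}\in\mathbb C\setminus\{0\},
\end{equation}
that carries a field close to $V$. It remains to obtain \eqref{planar} from \eqref{network}.

\emph{Step 4: the lattice graph.} Replace each node by a tree of degree at most three, with one leaf for each incident arrow and one spare leaf, preserving planarity. A planar graph of degree at most four can be drawn in $\ZZ^2$ with its edges as internally disjoint lattice paths \cite{Valiant}. Dilate such a drawing by a large odd factor, and let $\mathcal G$ be its set of lattice points. Two points of $\mathcal G$ are then neighbors only if they are consecutive in the drawing.

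The set $\mathcal G$ is admissible. A point of the dilated lattice has degree at most three, and takes a neighbor in an unused direction. Any other point takes its left neighbor, as seen from the nearer end of its dilated lattice edge. These choices are distinct and lie outside $\mathcal G$.

Call the middle edge of the path of each arrow a \emph{bridge}. Removing the bridges leaves one tree $\mathcal T_\nu$ for each node. Each end of a bridge is the tip of a long unbranched path in its tree, which we call an \emph{arm}.

\emph{Step 5: locking the trees.} On each tree edge choose $m_{jk}\in\{0,1\}$ so that $\tilde\Gamma_{jk}\tilde\Gamma_{kj}$ is not real, where $\tilde\Gamma_{jk}=\Gamma_{jk}e^{-\mu_1m_{jk}}$. This is possible because $e^{2\mu_1}\notin\mathbb R$. Any prescribed phases $\phi_j$ form an equilibrium of the isolated tree for suitable $\Omega_j$. The linearization is
\[
\dot\xi_j=\sum_kw_{jk}(\xi_k-\xi_j),\qquad w_{jk}=\re\big(\tilde\Gamma_{jk}e^{i(\phi_k-\phi_j)}\big).
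\]
As functions of $\phi_k-\phi_j$, the numbers $w_{jk}$ and $w_{kj}$ are positive on two half-circles that are neither equal nor opposite. On their common arc, $\log(w_{jk}/w_{kj})$ runs monotonically over all of $\mathbb R$. There are finitely many possible arcs, so their lengths exceed some $\ell>0$ independent of the drawing.

Choose all phase differences in these arcs. The linearization is then the generator of an irreducible Markov chain, so the circle $\theta_j=\Theta_\nu+\phi_j$ is normally attracting. Its left null vector $p_j>0$ is determined by $p_jw_{jk}=p_kw_{kj}$ and by its value at one vertex.

First fix $\phi_j$ and $p_j$ away from the arms and the spare leaves. We claim that at the tip of each arm we can still prescribe any weight $p>0$ and any phase modulo $2\pi$. On an arm of $n$ edges, let the first $n-1$ phase differences vary over their arcs, and use the last one to produce the required weight. The tip phase varies continuously over an interval of length at least $(n-1)\ell-\pi$. This exceeds $2\pi$ if the dilation is large.

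For the bridge of an arrow $\nu'\to\nu$, with ends $k\in\mathcal T_{\nu'}$ and $j\in\mathcal T_\nu$, we can thus arrange
\[
p_j\Gamma_{jk}e^{i(\phi_k-\phi_j)}=c_{\nu\nu'},\qquad p_k\ \text{as small as we wish}.
\]
Then choose the weights of the spare leaves so that $\sum_{j\in\mathcal T_\nu}p_j$ has the same value $\Pi$ for all trees.

\emph{Step 6: weak bridges.} Give all bridges the same large exponent $m$, with $e^{im\im\mu_1}$ close to $1$, and put $\varepsilon'=e^{-m\re\mu_1}$. Add $\varepsilon'\varpi_\nu/\Pi$ to all frequencies in $\mathcal T_\nu$. The projection on the neutral direction of a tree is $\xi\mapsto\sum p_j\xi_j/\Pi$. The reduced field on the product of the locked circles is therefore $\varepsilon'/\Pi$ times a field arbitrarily $C^1$-close to \eqref{planar}. The divergence of $K$ near this product is close to $-\sum w_{jk}<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
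By Lemma~\ref{L4}, choose $K$ that carries a field within $\eta/2$ of $V$. The preimage $\Sigma\times S^1$ of $\Sigma$ in $\mathbb T^{\mathcal G}$ is normally attracting, since the added direction is neutral and generated by a symmetry. Apply Lemma~\ref{L3} with $N=1$ and an accuracy $\eta'\ll\eta$. Fix $\tau>0$. In a frame rotating at $\tilde\omega$, Gronwall's inequality shows that the time-$\tau/\delta$ map of \eqref{reduced} is $O(\eta')$-close in $C^1$ to the time-$\tau$ map of $K$ followed by a common shift. The shifts are isometries, commute with the flow of $K$, and form a compact family. Thus $\Sigma\times S^1$ persists for small $\eta'$, whatever the shift. By uniqueness, the perturbed manifold is invariant under the flow.

Take for $y$ the image of the phase differences under $\pi$, and for $\vartheta$ one of the phases. The stated equations follow after multiplying $\delta$ by a constant. The manifold attracts within a torus that itself attracts in $\ell^\infty$, so it is asymptotically stable.
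\end{proof}

\section{Characterization of the chimera states: Lyapunov spectrum and dimension}

For exponents $\lambda_1\ge\lambda_2\ge\cdots$, the Kaplan-Yorke dimension is $D_{KY}=p+(\lambda_1+\dots+\lambda_p)/|\lambda_{p+1}|$, where $p$ is the last index with a nonnegative partial sum. We obtain extensivity from the fact that the error in \eqref{reduced} is small in the maximum norm, independently of the number of cells.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $V$ be the suspension of a hyperbolic automorphism of $\mathbb T^2$. Fields $C^1$-close to $V$ are Anosov. Lemma~\ref{L4} therefore gives a network $K$ for which $\Sigma$ is an attracting hyperbolic set with one unstable direction. Over $\Sigma\times S^1$ there is an invariant splitting $E^u\oplus E^{cs}$, also invariant under shifts. The line $E^u$ expands exponentially. The bundle $E^{cs}$ is the preimage of the stable and flow directions, and its vectors grow at most linearly.

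Hence we can choose $\tau$, a number $a\ge1$, and a small shift-invariant neighborhood $\mathcal U$ of $\Sigma\times S^1$ as follows. The time-$\tau$ map $\varphi$ of $K$ sends $\overline{\mathcal U}$ into $\mathcal U$. In a continuous shift-invariant extension of the splitting, the $E^u$ block of $D\varphi$ expands by at least $8a$, the $E^{cs}$ block has norm at most $a$, and the off-diagonal blocks have norm at most $a/2$. Finally, $\operatorname{div}K\le-c_0<0$ on $\mathcal U$.

Apply Lemma~\ref{L3} with small $\eta$, and let $\Phi$ be the time-$\tau/\delta$ map of \eqref{reduced}. Up to a common shift, $\Phi$ is $O(\eta)$-close in $C^1$ to $\varphi\times\dots\times\varphi$, uniformly in $N$. For one value of $\eta$ and all $N$, it therefore maps $\overline{\mathcal U}^N$ into $\mathcal U^N$. The set $\mathcal A=\bigcap_{k\ge0}\Phi^k(\overline{\mathcal U}^N)$ is compact, invariant under the flow, and asymptotically stable. Lemma~\ref{L3} gives (i).

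For a tangent vector $\xi$, let $\|\xi^u\|$ and $\|\xi^{cs}\|$ be the maxima over the cells of the norms of its two components. We may assume that the perturbation changes each component of $D\Phi\,\xi$ by at most $\frac a2\max(\|\xi^u\|,\|\xi^{cs}\|)$. If $\|\xi^{cs}\|\le\|\xi^u\|$, then
\[
\|(D\Phi\,\xi)^u\|\ge7a\|\xi^u\|,\qquad \|(D\Phi\,\xi)^{cs}\|\le2a\|\xi^u\| .
\]
This cone is strictly invariant and contains the $N$-dimensional space $\xi^{cs}=0$. Its vectors grow at a rate of at least $c=(\delta/\tau)\log7$. This proves (ii), and also $N\le n_+\le D_{KY}$.

The $|\mathcal G|N$ exponents tangent to the torus have modulus at most $\delta(\|DK\|+\eta)$. For small $\eta$ they exceed all transverse growth rates, which are below $-\delta/\eta$. Their sum is the mean divergence of \eqref{reduced}, which is at most $\delta N(-c_0+|\mathcal G|\eta)<0$. Hence $D_{KY}\le|\mathcal G|N$, proving (iii).

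The strictly invariant cone gives a dominated splitting over $\mathcal A$ with an expanding bundle $E$ of dimension $N$. By a theorem of Crovisier, Yang, and Zhang \cite{CYZ}, an attracting set of a $C^1$ diffeomorphism with such a splitting supports an invariant measure $m$ whose entropy is at least $\int\log|\det D\Phi|_E|\,dm$. Here the integral is at least $N\log7$. The variational principle gives (iv).
\end{proof}

\section{Conclusion}

A uniformly pumped square array of identical Kerr resonators has stable chimera states on every finite union of cells. Their chaos is extensive, and it occurs at every point of an open parameter set. They belong to a much larger family: with its parameters fixed, the array approximates any smooth flow on a closed manifold by a stable localized state. The construction uses the second spatial dimension both to lay out the circuits and to place the tuning bars.

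These states differ from those simulated in Ref.~\onlinecite{Clerc20} in three respects. They occur at large detuning, their strongly oscillating cavities are sparse within the incoherent domain, and their chaos is a slow modulation of a fast oscillation. We have not estimated the cell size or the time scale, and both may be very large. A proof for densely filled chaotic domains at moderate detuning remains open.

\begin{thebibliography}{99}
\bibitem{Kuramoto} Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. \textbf{5}, 380 (2002).
\bibitem{Abrams} D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. \textbf{93}, 174102 (2004).
\bibitem{Clerc17} M. G. Clerc, M. A. Ferr\'e, S. Coulibaly, R. G. Rojas, and M. Tlidi, Opt. Lett. \textbf{42}, 2906 (2017).
\bibitem{Nielsen} A. U. Nielsen \emph{et al.}, arXiv:1910.11329.
\bibitem{Yelo} J. Yelo-Sarri\'on \emph{et al.}, Phys. Rev. Research \textbf{3}, L042031 (2021).
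\bibitem{Giraldo} A. Giraldo, N. G. R. Broderick, and B. Krauskopf, arXiv:2105.04694.
\bibitem{Clerc20} M. G. Clerc, S. Coulibaly, M. A. Ferr\'e, and M. Tlidi, Chaos \textbf{30}, 043107 (2020); arXiv:1912.10950.
\bibitem{Bick} C. Bick and P. Ashwin, Nonlinearity \textbf{29}, 1468 (2016).
\bibitem{TZ} D. Turaev and S. Zelik, Discrete Contin. Dyn. Syst. \textbf{28}, 1713 (2010).
\bibitem{ZM} S. Zelik and A. Mielke, Mem. Amer. Math. Soc. \textbf{198}, no.~925 (2009).
\bibitem{Polacik} P. Pol\'a\v{c}ik, J. Differential Equations \textbf{89}, 244 (1991).
\bibitem{Vakulenko} S. A. Vakulenko, Adv. Differential Equations \textbf{5}, 1139 (2000).
\bibitem{Turaev} D. Turaev, Commun. Math. Phys. \textbf{335}, 1235 (2015).
\bibitem{MA} R. S. MacKay and S. Aubry, Nonlinearity \textbf{7}, 1623 (1994).
\bibitem{MS} R. S. MacKay and J.-A. Sepulchre, Physica D \textbf{82}, 243 (1995); J.-A. Sepulchre and R. S. MacKay, Nonlinearity \textbf{10}, 679 (1997).
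\bibitem{TVZ} D. Turaev, A. G. Vladimirov, and S. Zelik, Phys. Rev. Lett. \textbf{108}, 263906 (2012).
\bibitem{Shannon} C. E. Shannon, J. Math. and Phys. \textbf{20}, 337 (1941).
\bibitem{McColl} W. F. McColl, IEEE Trans. Comput. \textbf{C-30}, 223 (1981).
\bibitem{LL} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. \textbf{58}, 2209 (1987).
\bibitem{Peschel} U. Peschel, O. Egorov, and F. Lederer, Opt. Lett. \textbf{29}, 1909 (2004).
\bibitem{SK} H. Sakaguchi and Y. Kuramoto, Prog. Theor. Phys. \textbf{76}, 576 (1986).
\bibitem{HPS} M. W. Hirsch, C. C. Pugh, and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583 (Springer, 1977).
\bibitem{Fenichel} N. Fenichel, Indiana Univ. Math. J. \textbf{21}, 193 (1971); J. Differential Equations \textbf{31}, 53 (1979).
\bibitem{Valiant} L. G. Valiant, IEEE Trans. Comput. \textbf{C-30}, 135 (1981).
\bibitem{CYZ} S. Crovisier, D. Yang, and J. Zhang, Commun. Math. Phys. \textbf{375}, 725 (2020); arXiv:1811.12472.
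\end{thebibliography}

\end{document}
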